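\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theor}{Theorem}[section]
\newtheorem{utver}[theor]{Proposition}
\newtheorem{sledst}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\newtheorem{prb}[theor]{Problem}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\CC{(\mathbb C^*)}
\def\Sev{\mathcal S}

\begin{document}
\title{The Tropical Fan of Trinodal Curves Has No Combinatorial Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the formulas for the tropical fans of the strata of the $A$--discriminant, known in codimensions one and two, have no analogue in codimension three. Namely, a fixed point belongs to the tropical fan of trinodal plane curves if and only if two of the exponents satisfy $k=(1+i)^\ell$. The same obstruction occurs for every $\delta\geqslant3$ nodes in two or more variables, and for every $\delta\geqslant5$ in one variable. With more nodes allowed, every complete intersection over $\Q$ appears as an initial degeneration, up to a torus factor.
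\end{abstract}
\tableofcontents

\section{Introduction}

Fix a finite set $A\subset\Z^n$. The singular hypersurfaces with support $A$ form the $A$--discriminant, whose Newton polytope was found by Gelfand, Kapranov and Zelevinsky \cite{GKZ}; see also \cite{DFS}. For its deeper strata, the role of the Newton polytope is played by the tropical fan, which determines their intersection numbers in the torus of coefficients. We study the most classical of these strata.

\begin{defin}
A {\it node} of a function is a nondegenerate critical point with critical value $0$. The {\it Severi variety} $\Sev_\delta(A)\subset\CC^A$ is the closure of the set of polynomials $\sum_{a\in A}c_ax^a$ with at least $\delta$ nodes in $\CC^n$.
\end{defin}

\begin{prb}\label{problem}
Express the tropical fan $\Trop\Sev_\delta(A)$ in terms of $A$.
\end{prb}

Yang \cite{Y} studied this problem for plane curves and gave a partial answer, which covers the cones needed for Mikhalkin's correspondence theorem \cite{Mi}. Esterov \cite{E} posed it for all multisingularity strata, as the problem of computing {\it affine Thom polynomials}, and solved it in codimension two. For $n=1$ and $\delta=2$, the cones were listed by Dickenstein, Herrero and Tabera \cite{DHT}. Forgetting the constant term maps the strata of codimension two onto the Morse discriminant, whose Newton polytope for $n=1$ was computed by Voorhaar \cite{V}; see also \cite{EV}. In higher codimension, Thom--Boardman strata, which involve a single singular point, are treated in \cite{EVY}.

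Already for two nodes, the fan depends on more than the subdivisions of $A$, as Katz \cite{K} observed. The answers in \cite{DHT} and \cite{V} use monomials that are invisible in the subdivision, and greatest common divisors of the exponents. They are nevertheless finite combinatorial formulas.

The goal of this paper is to show that no such formula exists for three nodes. Consider the family of plane curves
\begin{equation}\label{family}
c_0+c_1x^\ell+c_2x^\ell y^{-2}+c_3y^{-2k}+t^2y(c_4+c_5x)+t^3y(c_6x^2+c_7x^3)=0,
\end{equation}
where $k\geqslant2$, $\ell\geqslant4$, $3\nmid\ell$, and the $c_j(t)$ have finite nonzero limits as $t\to0$. We prove that these curves can be made trinodal if and only if
$$k=(1+i)^\ell.$$
The condition survives the addition of further monomials, variables and nodes. We deduce that neither the fan nor its intersection numbers can be expressed through ring operations, comparisons, integer parts and greatest common divisors (Theorem \ref{main}). This holds for all $n\geqslant2$ and $\delta\geqslant3$, and for $n=1$ and $\delta\geqslant5$. Thus the only cases beyond codimension two that we leave open are $n=1$, $\delta=3,4$.

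Our second result (Theorem \ref{univ}) shows how complicated the fan becomes for larger $\delta$. Already in one variable, its stars include the tropicalizations of all complete intersections over $\Q$, and for one fixed $\delta$ it encodes Hilbert's tenth problem. This is a universality theorem in the tradition of Mn\"ev \cite{Mn} and Vakil \cite{Va}. A result of this type for tropical realization spaces is due to Katz and Payne \cite{KP}.

The comparison of critical values at points that differ by roots of unity also underlies the hidden ties of \cite{DHT} and the forking paths of \cite{E,V}. The new phenomenon is that such a tie can be forced by a node in an adjacent cell. The two conditions then have the same tropicalization, and their compatibility is a numerical identity.

Section \ref{prelim} collects the local tools. Section \ref{answer} contains the statements and examples. The proofs occupy Section \ref{proofs} and are divided into six steps.

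\section{Preliminaries}\label{prelim}

\subsection{Initial degenerations and cells}\label{cells}

An {\it arc} is a tuple of convergent Puiseux series in $t$. For a subvariety $X\subset\CC^A$ and $w\in\Q^A$, the {\it initial degeneration} $\ini_wX$ is the set of points of $\CC^A$ that are limits of arcs $c(t)$ with $(t^{w(a)}c_a(t))_{a\in A}\in X$. We have $w\in\Trop X$ if and only if $\ini_wX\ne\varnothing$, and the star of $\Trop X$ at $w$ is $\Trop\ini_wX$; see \cite[Chapter 3]{MS}.

By the curve selection lemma, $X$ may be replaced here by any dense constructible subset. Hence $c^0\in\ini_w\Sev_\delta(A)$ if and only if, for some arc $c(t)\to c^0$, the polynomial
$$F=\sum_{a\in A}c_a(t)t^{w(a)}x^a$$
has at least $\delta$ nodes for small $t\neq0$. These nodes are themselves arcs.

A {\it cell} of $(A,w)$ is a set $\{a\in A\mid w(a)=L(a)\}$, where $L$ is an affine function with $L\leqslant w$ on $A$. A cell is {\it dependent} if it is affinely dependent. A {\it circuit} is a minimal affinely dependent set.

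Let $x(t)$ be a singular point of $\{F=0\}$, and let $\nu$ be the least order of the terms of $F$ at $x(t)$. The terms of order $\nu$ form the cell of $L(a)=\nu-\langle a,\ord x\rangle$. Their leading coefficients give an affine relation, because $F=x_j\partial F/\partial x_j=0$. So the cell of a singular point is dependent.

\subsection{Critical values}

The symbol $O(t^e)$ stands for a holomorphic function divisible by $t^e$.

Let $h(x)$ depend holomorphically on parameters $(c,t)$ and have a node $x^0$ at $(c^0,0)$. For nearby parameters, $h$ has a unique critical point $x_h$ near $x^0$, and its critical value $v(h)$ is holomorphic in $(c,t)$. Thus at most one node tends to $x^0$, and such a node exists exactly when $v(h)=0$. The derivative of $v(h)$ with respect to a parameter equals that of $h$ at $x_h$. If $g=O(t^e)$ with $e\geqslant1$, then Taylor's formula gives
\begin{equation}\label{taylor}
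v(h+g)=v(h)+g(x_h)+O(t^{2e}).
\end{equation}

\subsection{Adding monomials and variables}

\begin{defin}
Let $0\in A^\circ\subset\Z^m$, $w^\circ\in\Z^{A^\circ}$ and $w^\circ(0)=0$. The pair $(A^\circ,w^\circ)$ is {\it admissible} if every dependent cell $C$ has dimension $m$ and its affine function $L_C$ has integer coefficients. The {\it chart} of $C$ is
$$f^C=\sum_{a\in A^\circ}c_at^{w^\circ(a)-L_C(a)}x^a,$$
and its restriction to $t=0$ is the {\it truncation} to $C$.
\end{defin}

\begin{defin}\label{extension}
Let $n\geqslant m$. Let $A\subset\Z^m\times\Z_{\geqslant0}^{n-m}$ be any finite set that contains $A^\circ$ and the points $e_j,2e_j$ for $m<j\leqslant n$. Extend $w^\circ$ by setting $w(e_j)=w(2e_j)=M$ and giving the remaining points the distinct weights $M^2,M^3,\ldots$, where $M$ is a large integer. We call $(A,w)$ an {\it extension} of $(A^\circ,w^\circ)$.
\end{defin}

Here and below, {\it large} means larger than $(H+2)^K$. The number $H$ bounds the absolute values of the exponents and of the weights already chosen, and $K$ is a sufficiently big constant depending only on $n$. By Cramer's rule, such an $M$ dominates the values of the functions $L_C$ on $A$ and the entries of the primitive integer relation of any circuit in $A$.

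\begin{lemma}\label{reduction}
Let $(A,w)$ be an extension of an admissible pair. For the dependent cells $C$ of this pair there are functions $\tilde f^C=f^C+O(t^M)$, holomorphic near $\CC^m\times\CC^A\times\{t=0\}$, with the following property. A point $c^0$ belongs to $\ini_w\Sev_\delta(A)$ if and only if, along some arc $c(t)\to c^0$, the $\tilde f^C$ have altogether at least $\delta$ nodes with limits in $\CC^m$.

If $A\subset\Z^n_{\geqslant0}$, these functions are holomorphic near $\C^m\times\CC^A\times\{t=0\}$.
\end{lemma}

\begin{proof}
The relation of a circuit contained in a cell is orthogonal to $w$. Such a circuit has no point of weight $M^j$ with $j\geqslant2$, since the largest weight would dominate the others. If it contains $e_j$ or $2e_j$ with $j>m$, then it contains both. In that case $L(0)=2L(e_j)-L(2e_j)=M>w(0)$, which is impossible. So the circuit lies in $A^\circ$.

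Therefore the function $L$ of a singular point of $F$ restricts to some $L_C$ on $\R^m$. Rescale $F$ and the first $m$ variables $x$ by the corresponding powers of $t$. Then $x$ has a limit in $\CC^m$, all terms have nonnegative order at the singular point, and $F$ becomes
$$f^C(x)+t^\mu\big(\psi(x')+R(x,x')\big),\qquad \psi=\sum_{j>m}(c_{e_j}x_j+c_{2e_j}x_j^2).$$
Here $x'=(x_{m+1},\ldots,x_n)$, $\mu=M-L_C(0)\in[M,2M]$, and $R=O(t^{M^2-3M})$.

The terms $t^\mu x_j^2$ show that $\ord x_j\geqslant-M$ for $j>m$. Since $R$ is polynomial in $x'$, we get $\partial R/\partial x_j\to0$, and therefore $x_j\to-c^0_{e_j}/2c^0_{2e_j}$. Near this point, the equations $\partial(\psi+R)/\partial x'=0$ determine $x'$ as a holomorphic function of $(x,c,t)$. Substituting it defines $\tilde f^C$.

The Hessian in $x'$ is nondegenerate for small $t\ne0$. So the nodes of $F$ in this chart correspond bijectively to those of $\tilde f^C$. If all exponents are nonnegative, the construction applies to all $x\in\C^m$.
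\end{proof}

We say that the cell $C$ {\it carries} these nodes of $\tilde f^C$.

\section{Statement of the Main Result}\label{answer}

\subsection{Three nodes in the plane and five double roots on the line}

\begin{theor}\label{plane}
Let $k\geqslant2$, $\ell\geqslant4$ and $3\nmid\ell$. The pair $(A^\circ,w^\circ)$ given by
$$\begin{array}{c|cccccccc}
\text{monomial}&1&x^\ell&x^\ell y^{-2}&y^{-2k}&y&xy&x^2y&x^3y\\\hline
\text{weight}&0&0&0&0&2&2&3&3
\end{array}$$
is admissible. For each of its extensions $(A,w)$,
$$w\in\Trop\Sev_3(A)\iff k=(1+i)^\ell.$$
\end{theor}

\begin{exa}
Translating $A$ does not change the Severi variety, so the theorem applies to the space of all plane curves of any degree $d\geqslant\ell+2k$. For $\ell=8$ and $d=42$, the point $w$ belongs to the tropical fan of trinodal curves for $k=16$, but not for $k=15$ or $k=17$.
\end{exa}

\begin{theor}\label{line}
Let $k,\ell\geqslant1$, $\ell\equiv4\pmod{12}$ and $d=12(k+1)$. The pair given by
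$$\begin{array}{c|ccccccccc}
\text{exponent}&-2\ell&2-2\ell&0&4&11&d-12&d&d+\ell-1&d+\ell\\\hline
\text{weight}&2\ell&2\ell-2&0&2\ell+1&2\ell+1&0&0&2\ell-2&2\ell
\end{array}$$
is admissible. For each of its extensions $(A,w)$,
$$w\in\Trop\Sev_5(A)\iff k=-(1+i)^\ell.$$
\end{theor}

\subsection{Non-existence of a formula}

\begin{defin}\label{comb}
A function $\Z^m\to\Z$ is {\it combinatorial} if it is obtained from the coordinates and integer constants by finitely many operations $x\pm y$, $xy$, $\max(x,y)$, $\gcd(x,y)$ and $\lfloor x/y\rfloor$. We set $\lfloor x/0\rfloor=0$.
\end{defin}

\begin{rem}
This class allows case distinctions by polynomial inequalities and congruences. It contains determinants, lattice indices, and volumes and mixed volumes of convex hulls of a fixed number of points. For instance, once $|A|$ is fixed, the support function of the secondary polytope and that of the Morse polytope from \cite{V} are combinatorial functions of the exponents and the covector.
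\end{rem}

Call $A$ {\it $D$--ample} if it contains a translate of the set of all monomials of degree at most $D$. Suppose that $D\geqslant\delta$. Then evaluations at $\delta$ distinct points are linearly independent on $\C^A$. At the nodes, these evaluations are the differentials of the critical values. So every component of $\Sev_\delta(A)$ has codimension $\delta$.

\begin{defin}
For such an $A$ and a finite list $P$ of vectors in $\Z^A$, let $N_\delta(A,P)$ be the number of points $c\in\Sev_\delta(A)$ that satisfy $|A|-\delta$ generic equations with support $P$.
\end{defin}

For $\delta=0$, this is the number computed by Kouchnirenko's formula.

\begin{theor}\label{main}
Let $n\geqslant2$ and $\delta\geqslant3$, or let $n=1$ and $\delta\geqslant5$. Fix any $D\geqslant\delta$. There are $D$--ample sets $A\subset\Z^n$, vectors $w\in\Z^A$ and lists $P\subset\Z^A$, of fixed sizes and with entries polynomial in two integers $a,b\geqslant1$, such that
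$$b=2^a\iff w\in\Trop\Sev_\delta(A)\iff N_\delta(A,P)\ne N_\delta(A,P\cup\{0\}).$$
Consequently, on $D$--ample supports and lists of these sizes, neither the indicator of the condition $w\in\Trop\Sev_\delta(A)$ nor the number $N_\delta(A,P)$ is given by a combinatorial function.
\end{theor}

Each individual fan can still be computed by elimination. The theorem rules out a uniform answer to Problem \ref{problem} in the sense of Definition \ref{comb}, even if the formula may depend on $n$, $\delta$ and $|A|$, and however ample $A$ is required to be.

\subsection{Universality}

A {\it copy} of a set $Y\subset\CC^N$ is the image of some $Y\times\CC^l$ under an injective homomorphism of tori followed by a translation.

\begin{theor}\label{univ}
Let $r\geqslant0$. Let $E_1,\ldots,E_s$ be nonzero Laurent polynomials in $u_1,\ldots,u_N$ whose coefficients are integer polynomials in $z_1,\ldots,z_r,2^{z_1},\ldots,2^{z_r}$. For $z\in\Z^r_{\geqslant3}$, denote their common zero set by $Y_z\subset\CC^N$.

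There are a number $\delta$ and admissible pairs $(A^\circ(z),w^\circ)$ in $\Z$ with the following properties.
\begin{itemize}
\item[--] The elements of $A^\circ(z)$ are nonnegative and are affine functions of $z$. The vector $w^\circ$ is constant. If $r=0$, then $A^\circ\subset[0,2\delta]$.
\item[--] If $Y_z$ is empty or has codimension $s$, then $\ini_w\Sev_\delta(A)$ is a copy of $Y_z$ for every extension $(A,w)$ with $A\subset\Z^n_{\geqslant0}$, $n\geqslant1$.
\end{itemize}
\end{theor}

\begin{exa}
Up to a linear factor, the tropical hypersurface of every lattice polytope, and the Bergman fan of every rational hyperplane arrangement, is a star of a tropical Severi variety of plane curves.
\end{exa}

\begin{sledst}
There are a fixed $\delta$, a fixed $w$ and an affine family $A(z_1,\ldots,z_r)\subset\Z$ for which the following question is undecidable: given $z_1\geqslant3$, is $w\in\Trop\Sev_\delta(A(z))$ for all $z_2,\ldots,z_r\geqslant3$?
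\end{sledst}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}, there is an integer polynomial $Q$ such that solvability of $Q(z)=0$ in integers $z_2,\ldots,z_r\geqslant3$, for given $z_1$, is undecidable. Apply Theorem \ref{univ} to $E_1=u_1-Q(z)$. Then $Y_z$ is a point if $Q(z)\ne0$, and is empty otherwise.
\end{proof}

\subsection{Special case: strata of the Morse discriminant}

Esterov and Voorhaar \cite{EV} asked how far the description of the Morse polytope extends to the deeper strata of the Morse discriminant. These strata are universal too. Let $\mathcal L_\delta$ be the closure, in the torus of coefficients, of the set of polynomials with support $\{1,\ldots,2\delta\}$ that take the same value at $\delta$ distinct critical points.

\begin{sledst}
Every complete intersection $Y\subset\CC^N$ given by equations over $\Q$ has a copy among the initial degenerations of the strata $\mathcal L_\delta$.
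\end{sledst}

\begin{proof}
Apply Theorem \ref{univ} with $r=0$ and $A=\{0,\ldots,2\delta\}$, and use the notation of Steps 5 and 6 below. An arc in $\mathcal L_\delta$ has the form $f=g^2-g(0)^2$, where $g$ is the polynomial part of $\sqrt f$ at infinity. If its coefficients have the orders $w(a)$, $a\ne0$, then $g$ tends to $p(x^q)$ for a quadratic polynomial $p$. The coefficient of $x^q$ in $f$ has the nonzero limit $2p(0)p'(0)$, so $g(0)^2$ has order $0=w(0)$.

Hence the initial degeneration of $\mathcal L_\delta$ is obtained from $\ini_w\Sev_\delta(A)$ by forgetting the constant term. By Step 6, this term is a constant times a monomial in $c_{3q}$ and $c_{4q}$. So the result is again a copy of $Y$.
\end{proof}

\section{Proof of the Main Result}\label{proofs}

In Steps 1, 2 and 5 we work with the functions $\tilde f^C$ of Lemma \ref{reduction}. Multiplying the polynomial and its variables by nonzero constants preserves $\ini_w\Sev_\delta(A)$. We refer to this as rescaling.

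\subsection{Step 1: three nodes in the plane}

We prove Theorem \ref{plane}. Number the coefficients as in (\ref{family}) and put
$$\tau(x)=c_4+c_5x+t(c_6x^2+c_7x^3).$$
The convex hull of $A^\circ$ is tiled by three cells: the trapezoids
$$C_1=\{1,x^\ell,x^\ell y^{-2},y^{-2k}\},\qquad C_2=\{1,x^\ell,y,xy\},$$
and the triangle $\{x^\ell,xy,x^3y\}$. At the monomial $x^py^q$, their affine functions take the values $0$, $2q$ and $(p-\ell+(\ell+3)q)/2$. So the pair is admissible, the chart $f^{C_1}$ is the left-hand side of (\ref{family}), and
$$f^{C_2}=c_0+c_1x^\ell+y\tau(x)+O(t^4).$$

The truncation to $C_2$ is singular exactly when $-c_4/c_5$ is a root of $c_0+c_1x^\ell$. It then has one singular point. A singular truncation to $C_1$ can be rescaled to
\begin{equation}\label{trunc1}
1-x^\ell+x^\ell y^{-2}-y^{-2k},
\end{equation}
whose singular points are $(\xi,\varepsilon)$ with $\xi^\ell=k$ and $\varepsilon=\pm1$. All these points are nodes, since in each case the Hessian has a zero diagonal entry and a nonzero off-diagonal entry.

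Every truncation to $C_1$ is invariant under multiplication of $x$ by $\ell$-th roots of unity and of $y$ by $-1$. This group permutes the nodes of (\ref{trunc1}) transitively. So, by (\ref{taylor}), the corresponding critical values of $\tilde f^{C_1}$ are
\begin{equation}\label{values1}
v_{\xi,\varepsilon}=v_0(c)+t^2\hat\varepsilon\,\tau(\hat\xi)+O(t^4).
\end{equation}
Here $v_0$ does not depend on the node, and $(\hat\xi,\hat\varepsilon)$ is the critical point of the truncation near $(\xi,\varepsilon)$.

{\it Necessity.} Suppose that there are three nodes along an arc $c(t)\to c^0$. At least two of them are carried by $C_1$, and we may assume that the limit truncation is (\ref{trunc1}). By (\ref{values1}), the number $\varepsilon(c^0_4+c^0_5\xi)$ is the same for all nodes carried by $C_1$. Two of them with the same $\varepsilon$ would have the same $\xi$. Hence there are exactly two, say $(\xi,1)$ and $(\xi',-1)$, and the third node is carried by $C_2$.

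It follows that $-c_4^0/c_5^0$ is an $\ell$-th root of unity. After rescaling $x$, it equals $1$. We obtain $1-\xi=-(1-\xi')$. Since $|\xi|=|\xi'|$, the real part of $\xi$ is $1$.

Write $\xi=k^{1/\ell}\zeta$ with $\zeta^\ell=1$. Then
$$\eta=\zeta+\zeta^{-1}=2k^{-1/\ell}$$
is a totally real algebraic integer with a rational $\ell$-th power. Its only possible conjugates are $\pm\eta$, so $\eta^2\in\Z$. As $0<\eta<2$, we have $\eta=1$, $\sqrt2$ or $\sqrt3$, and $\zeta$ has order $6$, $8$ or $12$ respectively. Since $3\nmid\ell$, the order is $8$. Thus $\xi=1\pm i$ and $k=(1+i)^\ell$.

{\it Sufficiency.} Let $k=(1+i)^\ell$. Set $c_0=c_2=c_7=1$ and $c_1=c_5=-1$, and fix nonzero values of the coefficients outside $A^\circ$. We look for $(c_3,c_4,c_6)$ near $(-1,1,-3)$, applying the implicit function theorem three times.

The equation $v_{1+i,1}=0$ determines $c_3=-1+O(t^2)$. After this substitution,
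$$t^{-2}(v_{1+i,1}-v_{1-i,-1})=\tau(1+i)+\tau(1-i)+O(t^2)=2(c_4-1-2t)+O(t^2).$$
Equating this to zero determines $c_4=1+2t+O(t^2)$. Now
$$\tilde f^{C_2}=1-x^\ell+y(1-x)+ty(2+c_6x^2+x^3)+O(t^2).$$
Its critical value near $(1,-\ell)$ is $-\ell t(3+c_6)+O(t^2)$. Dividing by $t$ and equating to zero determines $c_6=-3+O(t)$. We have three nodes, and all coefficients have nonzero limits. \qed

\subsection{Step 2: five double roots on the line}

We prove Theorem \ref{line}, writing $c_a$ for the coefficient of $x^a$. The dependent cells are
$$C_-=\{-2\ell,2-2\ell,0\},\quad C_0=\{0,d-12,d\},\quad C_+=\{d,d+\ell-1,d+\ell\},$$
with the affine functions $-a$, $0$ and $2(a-d)$. So the pair is admissible. The nonzero multiple roots of a trinomial are double. If there are any, their number is the greatest common divisor of the differences of the exponents. For our cells these numbers are $2$, $12$ and $1$.

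The odd part of $\tilde f^{C_-}$ is $c_{11}t^{2\ell+12}x^{11}+O(t^{2\ell+13})$. Apply (\ref{taylor}) with $h$ equal to the even part. The critical values near two opposite double roots differ by a unit times $t^{2\ell+12}$. Hence each of the cells $C_\pm$ carries at most one node.

A singular truncation to $C_0$ can be rescaled to
\begin{equation}\label{trunc2}
1-(k+1)x^{d-12}+kx^d.
\end{equation}
Its double roots are the solutions of $x^{12}=1$. We label them by $(\zeta,\omega)=(x^3,x^4)$, so that $\zeta^4=\omega^3=1$. Let $\hat x$ be the critical point of the truncation near $1$, and put $\hat c_a=c_a\hat x^a$. Since $4\ell-4\geqslant2\ell+2$, formula (\ref{taylor}) gives
\begin{equation}\label{values2}
v_{\zeta,\omega}=v_0+t^{2\ell-2}(\alpha\zeta+\beta\zeta^2)+t^{2\ell}\gamma\omega+t^{2\ell+1}(\hat c_4\omega+\hat c_{11}\zeta\omega^2)+O(t^{2\ell+2}),
\end{equation}
where $\alpha=\hat c_{d+\ell-1}$, $\beta=\hat c_{2-2\ell}$ and $\gamma=\hat c_{d+\ell}+\hat c_{-2\ell}$.

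{\it Necessity.} Suppose that there are five nodes along an arc, so that $C_0$ carries at least three. For any two of these, subtracting the equations (\ref{values2}) gives
\begin{align}
\alpha+\beta(\zeta+\zeta')&\to0&&\text{if }\zeta\ne\zeta',\label{first}\\
\gamma/t+\hat c_4+\hat c_{11}\zeta(\omega+\omega')&\to0&&\text{if }\zeta=\zeta'.\label{second}
\end{align}
By (\ref{first}), at most two values of $\zeta$ occur. By (\ref{second}), the number $\zeta(\omega+\omega')$ is the same for all pairs with $\zeta=\zeta'$. It equals $-\zeta\omega''$, where $\omega''$ is the third cube root of unity, so it determines the pair. Hence there is at most one such pair.

It follows that $C_0$ carries exactly three nodes, that pairs of both kinds occur, and that each of $C_\pm$ carries a node. The limit truncations to $C_+$ and $C_-$ are then $kx^d\phi(\sigma x)$ and $\phi(\rho\sigma x^{-2})$ for some $\sigma,\rho\ne0$, where
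$$\phi(x)=1-\ell x^{\ell-1}+(\ell-1)x^\ell.$$
The limits of $\alpha,\beta,\gamma$ are $-k\ell\sigma^{\ell-1}$, $-\ell(\rho\sigma)^{\ell-1}$ and $(\ell-1)\sigma^\ell(k+\rho^\ell)$. So (\ref{first}) and (\ref{second}) give
$$k=-\rho^{\ell-1}(\zeta+\zeta'),\qquad k=-\rho^\ell.$$
Thus $\rho=\zeta+\zeta'$ is a nonzero sum of two distinct fourth roots of unity. Therefore $\rho^4=-4$ and $k=-(1+i)^\ell$.

{\it Sufficiency.} Let $k=-(1+i)^\ell$. Fix nonzero values of the coefficients outside $A^\circ$, and set
$$c_0=c_{11}=1,\quad c_d=k,\quad c_{d+\ell-1}=-k\ell,\quad c_{2-2\ell}=-\ell\rho^{\ell-1},$$
where $\rho$ is an unknown near $1+i$. Impose one node in each of $C_\pm$, and the node $(1,1)$ in $C_0$. These three equations have a nondegenerate diagonal Jacobian in $c_{-2\ell},c_{d-12},c_{d+\ell}$ at $t=0$. Each chart differs from its truncation by $O(t^2)$, so
$$(c_{-2\ell},c_{d-12},c_{d+\ell})=\big((\ell-1)\rho^\ell,\,-(k+1),\,k(\ell-1)\big)+O(t^2).$$

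The equation $v_{i,1}=v_{1,1}$ now reads $k+(1+i)\rho^{\ell-1}=O(t^2)$. It determines $\rho=1+i+O(t^2)$, and hence $\gamma=O(t^2)$. For a primitive cube root of unity $\omega$, the equation $v_{1,\omega}=v_{1,1}$ then reads $c_4+1+\omega=O(t)$. It determines $c_4$, with a nonzero limit. We have five nodes. \qed

\subsection{Step 3: more nodes and intersection numbers}

\begin{lemma}\label{more}
In Theorems \ref{plane} and \ref{line}, the number of nodes can be increased by any fixed amount, by adding a fixed number of points to $A^\circ$. Their coordinates and weights can be chosen polynomial in $k$ and $\ell$.
\end{lemma}

\begin{proof}
We describe how to add one node. Let $R$ exceed all first coordinates in $A^\circ\subset\Z^m$. Let $C'$ be a translate of the circuit $\{0,e_1,\ldots,e_m,-e_1-\cdots-e_m\}$ that lies in $\{a_1>R\}$. Give its points the weights
$$L'(a)=M^{m+1}(a_1-R)+\sum_{j=1}^mM^ja_j,$$
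where $M$ is large. Then $L'<w^\circ$ on $A^\circ$, so $C'$ is a cell. The old dependent cells remain cells, and their charts change by $O(t^M)$.

Let $\eta$ be the primitive relation of a circuit contained in a cell. Orthogonality to the weights gives $|\sum_{a\in C'}\eta_aL'(a)|<M$. Comparing the powers of $M$, we see that $\eta|_{C'}$ annihilates $a_1-R,a_1,\ldots,a_m$, and so all affine functions. Thus the circuit is $C'$ or lies in $A^\circ$. The new pair is therefore admissible, and $C'$ is its only new dependent cell.

Up to rescaling and a monomial factor, a singular truncation to $C'$ equals $x_1+\cdots+x_m+(x_1\cdots x_m)^{-1}-m-1$. It has one singular point, a node. So $C'$ carries at most one node, and the proofs of necessity are unchanged.

For sufficiency, first solve the equation of this node for one coefficient on $C'$, as a holomorphic function of $t$ and the other coefficients. The old charts still have the form $f^C+O(t^M)$, which is all that Steps 1 and 2 use. The construction can be repeated, and $R$ and $M$ can be taken polynomial in $k$ and $\ell$.
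\end{proof}

\begin{lemma}\label{count}
Let $X\subset\CC^m$ have pure dimension $r\geqslant1$ and degree at most $\Delta$. For a nonzero $w\in\Z^m$, put
$$P=\big\{w\pm m\Delta\,(|w|^2e_j-w_jw)\mid j=1,\ldots,m\big\}.$$
Then $w\in\Trop X$ if and only if generic systems of $r$ equations with supports $P$ and $P\cup\{0\}$ have different numbers of solutions on $X$.
\end{lemma}

\begin{proof}
Since $P$ spans $\R^m$, the monomial map $\varphi\colon\CC^m\to\CC^P$ is finite. Let $V$ be a component of the closure of $\varphi(X)$ in $\C^P$. A generic affine subspace of codimension $r$ meets $V$ in $\deg V$ points. A generic linear subspace of codimension $r$ meets $V\setminus\{0\}$ in $\deg V-\operatorname{mult}_0V$ points \cite[(5.11)]{Mu}. In both cases the points avoid any given proper subvariety. So the two numbers differ exactly when $0\in\overline{\varphi(X)}$.

By curve selection, this happens exactly when some rational $w'\in\Trop X$ is positive on $P$. The vector $w$ is positive on $P$. It remains to show that the existence of such a $w'$ implies $w\in\Trop X$.

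Positivity gives $\langle w,w'\rangle>0$. Scale $w'$ so that $\langle w,w'\rangle=|w|^2$. Then $|w_j'-w_j|<1/(m\Delta)$ for all $j$.

The torus weights of the Chow form of $\overline X\subset\mathbb P^m$ are integer vectors in $[0,\Delta]^m$. The limit cycle of $t^{-w}\overline X$ has as its Chow form the part of extremal $w$--weight \cite{KSZ}, and it meets the torus in $\ini_wX$. On any difference of two weights, the values of $w$ and $w'$ differ by less than $1$. Hence the $w'$--extremal weights are among the $w$--extremal ones, and the limit cycle for $w'$ is a toric degeneration of the limit cycle for $w$. The former meets the torus, so the latter does too.
\end{proof}

We now prove the equivalences in Theorem \ref{main}. For $n\geqslant2$, use Theorem \ref{plane} with $\ell=24a+8$ and $k=16b^{12}$. For $n=1$, use Theorem \ref{line} with $\ell=24a+4$ and $k=4b^{12}$. In both cases the condition on $k$ becomes $b=2^a$.

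Add nodes by Lemma \ref{more}. Then take an extension whose remaining points form a distant translate, along the first axis, of the monomials of degree at most $D$. The large constants can be taken polynomial in $a$ and $b$. This gives the first equivalence.

Let $H$ be a polynomial bound for the absolute values of the coordinates in $A$. A polynomial with $\delta$ marked nodes satisfies $\delta(n+1)$ equations of degree at most $2nH+1$, together with some open conditions. By B\'ezout's inequality, the degree of $\Sev_\delta(A)$ is at most $\Delta=(2nH+1)^{\delta(n+1)}$. Lemma \ref{count} gives the second equivalence.

\subsection{Step 4: exponentiation is not combinatorial}

The idea of making a computation polynomial on an arithmetic progression comes from lower bounds in arithmetic complexity; compare \cite{MST}.

Let $a\to\infty$. Call an integer depending on $a$ {\it small} if its absolute value is bounded by a fixed power of $a$. Call a polynomial in $\Q[b]$ small if it has bounded degree and its coefficients have small numerators and denominators. For large $a$, a nonzero small polynomial has no roots $b\geqslant2^a$.

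\begin{lemma}
Let $E(a,b)$ be combinatorial. For every large $a$ there are a small integer $T\geqslant1$ and a small polynomial $Q$ such that $E(a,b)=Q(b)$ for all $b\in2^a+T\Z_{\geqslant0}$.
\end{lemma}

\begin{proof}
We use induction on the formula. Suppose that two functions equal $Q_1$ and $Q_2$ on a common progression. Sums, differences and products present no difficulty. Their maximum is one of the $Q_j$, because $Q_1-Q_2$ has constant sign.

For the integer part we may assume $Q_2\ne0$. Write $Q_1=SQ_2+R$ with $\deg R<\deg Q_2$. Both $S$ and $R$ are small. Let $d$ be a small common denominator of $S$. For $b\geqslant2^a$, the fraction $R/Q_2$ has constant sign and absolute value less than $1/d$. So $\lfloor Q_1/Q_2\rfloor-S$ becomes a constant with denominator $d$ once $T$ is multiplied by $d$.

For the greatest common divisor we may assume $(Q_1,Q_2)\neq(0,0)$. Euclid's algorithm takes a bounded number of steps. It gives small polynomials $G,R_j,U_j\in\Z[b]$ and small positive integers $d,e$ such that $dQ_j=GR_j$ and $U_1R_1+U_2R_2=e$. Then
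$$\gcd(Q_1(b),Q_2(b))=|G(b)|\gcd(R_1(b),R_2(b),e)/d.$$
The sign of $G$ is constant, and the last greatest common divisor becomes constant once $T$ is multiplied by $e$.
\end{proof}

Suppose that one of the two functions in Theorem \ref{main} is combinatorial. The indicator of $x\ne0$ is $\lfloor x/x\rfloor$, so the indicator of $b=2^a$ is combinatorial too. The lemma then gives a polynomial that equals $1$ at $2^a$ and vanishes at infinitely many points. This contradiction completes the proof of Theorem \ref{main}. \qed

\subsection{Step 5: from double roots to quadratic equations}

We turn to Theorem \ref{univ}. For an integer $q$, to be chosen in Step 6, put $\delta=2q$ and $y=x^q$, and write
$$\sum_{a\in A^\circ}c_ax^a=\sum_{j=0}^{q-1}x^jf_j(y).$$
The polynomial $f_0$ has support $\{0,1,2,3,4\}$, and its terms have weight $0$. The other residues $j$ are of three kinds.
\begin{itemize}
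\item[--] {\it Variable} residues satisfy $j<q/2$. For them $f_j$ is a trinomial, of weight $2$.
\item[--] For {\it idle} residues, $f_j$ has support $\{0,1,2\}$ and weight $3$.
\item[--] For {\it relation} residues, $f_j$ is a multiple of $y$ or of $y^2$, as prescribed, of weight $4$.
\end{itemize}
All exponents greater than $4q$ have weight $2$. Hence the only dependent cell is $C=\{0,q,\ldots,4q\}$, and the pair is admissible.

Let $Z\subset\CC^{A^\circ}$ be the set of points for which there are polynomials $p(y)$ and $g_j(y)$ with
\begin{equation}\label{Z}
f_0=p^2,\qquad
f_j=\begin{cases}2pg_j,&j\text{ variable or idle},\\
2pg_j+\sum_{j'+j''=j}g_{j'}g_{j''},&j\text{ a relation}.\end{cases}
\end{equation}
The sum runs over ordered pairs of variable residues.

\begin{utver}\label{squares}
For every extension with nonnegative exponents,
$$\ini_w\Sev_{2q}(A)\subset Z\times\CC^{A\setminus A^\circ}.$$
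Equality holds if $\dim Z\leqslant|A^\circ|-2q$ and $p$ has distinct roots at every point of $Z$.
\end{utver}

\begin{proof}
Fix $c^0\in\CC^A$ and a circle $|x|=R$ enclosing the $4q$ roots of $f_0(x^q)$. For $(c,t)$ near $(c^0,0)$, the function $\tilde f=\tilde f^C$ has a holomorphic square root near this circle. Write $\tilde f=f_0+t^2F_2+t^3F_3+t^4F_4+O(t^5)$. Then
$$\sqrt{\tilde f}=\sqrt{f_0}+\frac{t^2F_2+t^3F_3+t^4F_4}{2\sqrt{f_0}}-\frac{t^4F_2^2}{8f_0\sqrt{f_0}}+O(t^5).$$
So the Laurent coefficient of $x^\nu$ is divisible by $t^e$, where $e$ is the weight of the residue $\nu\bmod q$. Denote the quotient by $\Phi_\nu(c,t)$. The values $\Phi_\nu(c,0)$ are the coefficients of the Laurent series $p=\sqrt{f_0}$ and $g_j$ obtained by solving (\ref{Z}) near $y=\infty$.

Suppose that $C$ carries $2q$ nodes along an arc tending to $c^0$. They exhaust the zeros of $\tilde f$ in the disc, so $\sqrt{\tilde f}$ extends holomorphically to it. Hence $\Phi_\nu(c^0,0)=0$ for all $\nu<0$, and $p,g_j$ are polynomials. This proves the inclusion.

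Conversely, let $c^0\in Z\times\CC^{A\setminus A^\circ}$. Consider the germ $W$ at $(c^0,0)$ given by $\Phi_{-1}=\cdots=\Phi_{-2q}=0$. At $t=0$, these equations say that each of $p,g_j$ is a polynomial up to terms of degree at most $-3$ in $y$. As $p$ has degree $2$, the polynomial parts then satisfy (\ref{Z}) up to terms of negative degree, and hence exactly. (Apply this first to $p$, then to the variable and idle residues, and then to the relations.)

So $W\cap\{t=0\}$ has dimension at most $|A|-2q$, whereas $\dim W\geqslant|A|+1-2q$. Thus $W$ contains an arc with $t\ne0$.

Along this arc write $\sqrt{\tilde f}=G+G_-$, where $G$ collects the nonnegative powers of $x$. The function $G_-$ is close to $0$ near the circle and vanishes at infinity to order at least $2q+1$. If it were not identically zero, then
$$\tilde f-G^2=G_-\Big(2\sqrt{\tilde f}-G_-\Big)$$
would have winding number at most $-(2q+1)+2q<0$ on a suitable nearby circle. This is impossible for a function holomorphic in the disc. Therefore $\tilde f=G^2$. Since $G$ is close to $p(x^q)$, it has $2q$ simple zeros with nonzero limits, and these are the required nodes.
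\end{proof}

\subsection{Step 6: encoding an arbitrary system}

It remains to choose the residues and supports so that $Z$ is a copy of $Y_z$ and satisfies the hypotheses of Proposition \ref{squares}.

{\it Normalization.} The torus $\CC^2$ acts on $Z$ by $f_j(y)\mapsto\mu f_j(\nu y)$. Every orbit is free and contains exactly one point with $f_0=y^4-6y^3+\cdots$. We restrict to this slice, on which $p=y^2-3y+p_0$.

For a variable residue we use the support $\{\nu,\nu+1,\nu+2\}$, or the support $\{0,1,\nu\}$ with $\nu\geqslant3$. Equation (\ref{Z}) then says that $g_j=\lambda_je$ with $\lambda_j\ne0$. Here $e=y^\nu$ in the first case, and in the second case $e$ is the quotient $\kappa_\nu$ of $y^\nu$ by $p$. We call $e$ the {\it type} of the residue. Note that $\kappa_3=y+3$. For an idle residue, $g_j$ is a free nonzero constant $\lambda_j$.

A relation residue requires $\sum g_{j'}g_{j''}$ to be congruent modulo $p$ to a nonzero multiple of $y$ or of $y^2$. We call this monomial its {\it target}.

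{\it Blocks.} A {\it block} is a Laurent polynomial $G=\sum G_\alpha\sigma^\alpha$ in auxiliary variables $\sigma$, with prescribed support, whose coefficients are unknown nonzero multiples of prescribed types. Take finitely many blocks. We can impose targets on any set of coefficients of the products $GG'$ of distinct blocks, as follows.

Assign to $G_\alpha$ the vector $\epsilon_G+\alpha$, where the $\epsilon_G$ are new independent basis vectors. Choose a homomorphism to $\Z$ that is positive on these vectors and injective on the set formed by them and their pairwise sums. The images of the vectors are the variable residues. The coefficient of $\sigma^\gamma$ in $GG'$ corresponds to the image of $\epsilon_G+\epsilon_{G'}+\gamma$, which we declare a relation residue. Take $q$ larger than twice every variable residue, and let all other nonzero residues be idle.

{\it Links.} Let $G_\alpha,G_{\alpha'},G'_\beta,G'_{\beta'}$ have type $1$, where $\alpha-\alpha'=\beta-\beta'\ne0$ and $(G,\alpha)\ne(G',\beta)$. A {\it link} between these pairs is a new block $K=\lambda\sigma^{-\alpha}+\lambda'e\,\sigma^{-\alpha'}$, with targets imposed on the coefficients
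$$\lambda G_\alpha+\lambda'G_{\alpha'}e\ \text{ of }KG\qquad\text{and}\qquad\lambda G'_\beta+\lambda'G'_{\beta'}e\ \text{ of }KG'.$$

A {\it plain} link has $e=\kappa_3$ and both targets $y$. It determines $\lambda'/\lambda$ and imposes $G'_\beta/G'_{\beta'}=G_\alpha/G_{\alpha'}$.

A {\it twisted} link has the targets $y$ and $y^2$. Write $e\equiv e_0+e_1y\pmod p$. Since $y^2\equiv3y-p_0$, this link determines $\lambda'/\lambda$ and imposes
$$G'_\beta/G'_{\beta'}=\chi(e)\,G_\alpha/G_{\alpha'},\qquad\chi(e)=1+\frac{p_0e_1}{3e_0},$$
provided that $e_0,e_1,\chi(e)\ne0$. For both kinds of links, the multiples of the targets are nonzero constants times monomials in the unknowns.

We have $\chi(\kappa_3)=1+p_0/9$. If $p_0=2$, then $p=(y-1)(y-2)$ and
$$\chi(e)=\frac{\rho(e)-4}{3(\rho(e)-2)},\qquad\text{where }\rho(e)=\frac{e(2)}{e(1)}.$$
The three nonvanishing conditions then mean $\rho(e)\notin\{1,2,4\}$. Differentiating $p\kappa_\nu=y^\nu-(2^\nu-1)y+2^\nu-2$ at $1$ and $2$, we find
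$$\rho(y^\nu)=2^\nu,\qquad\rho(\kappa_\nu)=\frac{(\nu-2)2^{\nu-1}+1}{2^\nu-1-\nu}.$$
For $\nu\geqslant3$ both values are allowed, since the last numerator is odd and exceeds the positive denominator.

{\it Preparation of the system.} We add variables to the given equations. Some of them are {\it pinned}, that is, required to equal $\chi(e)$ for a given type $e$.

First add a variable $\chi_0$, pinned to $\chi(\kappa_3)$, and the equation $9\chi_0=11$. Together they say that $p_0=2$.

Next, for each parameter $z_h$ add variables $\chi,\chi'$, pinned to $\chi(y^{z_h})$ and $\chi(\kappa_{z_h})$, and variables $\theta,\rho,\zeta$ subject to
$$3\chi(\theta-2)=\theta-4,\quad3\chi'(\rho-2)=\rho-4,\quad2\rho(\theta-1-\zeta)=(\zeta-2)\theta+2.$$
These equations are linear in $\theta,\rho,\zeta$ in turn, with the nonzero leading coefficients $3\chi-1$, $3\chi'-1$ and $-2\rho-\theta$. Their unique solution is $\theta=2^{z_h}$, $\rho=\rho(\kappa_{z_h})$, $\zeta=z_h$. Substitute $\theta$ and $\zeta$ for $2^{z_h}$ and $z_h$ in $E_1,\ldots,E_s$.

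Finally, write every equation as a sum of monomials with signs, allowing repetitions. For each summand add its own variable $v$ with the equation $v+1=0$, and replace its sign by $v$ or $v^2$.

Denote all the variables again by $u_h$. After clearing denominators, the system takes the form
\begin{equation}\label{prepared}
\sum_{\alpha\in S_j}u^\alpha=0,\qquad j=1,\ldots,s'.
\end{equation}
The sets $S_j$ do not depend on $z$ and lie in a box $B=\{0,\ldots,d\}^{N'}$. With the pins imposed, the solutions have $p_0=2$ and form the product of $Y_z$ with a point. The $s'-1$ equations other than the one for $\chi_0$ cut out a set that is empty or has codimension $s'-1$ in the unpinned variables.

{\it The construction.} Choose a point $\alpha^*\notin B$. Take blocks $U$, $V$ and $V^1,\ldots,V^{s'}$ with the supports $B\cup\{\alpha^*\}$, $-B$ and $-(S_j\cup\{\alpha^*\})$. The coefficients $V^j_{-\alpha^*}$ have type $y$, and all others have type $1$. Write $1_h$ for the $h$-th basis vector of $\Z^{N'}$.

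\begin{itemize}
\item[--] For each $\alpha\in B$ with coordinate sum at least $2$, choose $h$ with $\alpha_h>0$ and impose $U_\alpha/U_{\alpha-1_h}=U_{1_h}/U_0$ by a plain link. Do the same for $V$. Then $U_\alpha=U_0\xi^\alpha$ and $V_{-\alpha}=V_0\eta^\alpha$ with free $\xi,\eta\in\CC^{N'}$. Put $u_h=\xi_h\eta_h$.
\item[--] By $|S_j|-1$ plain links between $V^j$ and $V$, impose $V^j_{-\alpha}=\mu_j\eta^\alpha$ for $\alpha\in S_j$, with a free factor $\mu_j$.
\item[--] For each pinned variable $u_h$, impose $U_{1_h}/U_0=\chi(e)V_0/V_{-1_h}$ by a twisted link. This says $u_h=\chi(e)$.
\item[--] Impose the target $y$ on the constant term of $UV^j$. This term equals
$$U_0\mu_j\sum_{\alpha\in S_j}u^\alpha+U_{\alpha^*}V^j_{-\alpha^*}.$$
The first summand is a constant and the second is a nonzero multiple of $y$. So the condition is the $j$-th equation of (\ref{prepared}).
\end{itemize}

The plain links and the pin for $\chi_0$ impose the stated equations whatever $p_0$ is. Hence $p_0=2$ on the slice. In particular, $p$ has distinct roots, and the coefficients of $p^2$ and of all $pe$ are nonzero on the prescribed supports.

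On the slice, all coordinates $c_a$ are constants times monomials in $u$ and the free parameters above, and conversely. Thus $Z$ is a copy of $Y_z$.

To find its dimension, let $I$ be the number of variable and idle residues, and let $J$ be the number of links. There are $2J+s'$ relation residues, so
$$q=1+I+2J+s',\qquad|A^\circ|=5+3I+2J+s'.$$
Each link eliminates two of the $I$ unknowns $\lambda_j$, and (\ref{prepared}) lowers the dimension by a further $s'-1$. Adding the two dimensions of the torus action, we get, for nonempty $Y_z$,
$$\dim Z=2+I-2J-(s'-1)=|A^\circ|-2q.$$
So Proposition \ref{squares} applies.

The parameters $z_h$ enter only through the supports $\{z_h,z_h+1,z_h+2\}$ and $\{0,1,z_h\}$. Hence $A^\circ$ is affine in $z$, while $q$ and $w^\circ$ are constant. For $r=0$ only the types $1$, $y$ and $\kappa_3$ occur, so $A^\circ\subset[0,4q]$. This proves Theorem \ref{univ}. \qed

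\begin{thebibliography}{MST}
\bibitem[DFS]{DFS} A. Dickenstein, E. M. Feichtner, B. Sturmfels, {\it Tropical discriminants}, J. Amer. Math. Soc. 20 (2007).
\bibitem[DHT]{DHT} A. Dickenstein, M. I. Herrero, L. F. Tabera, {\it Arithmetics and combinatorics of tropical Severi varieties of univariate polynomials}, arXiv:1601.05479.
\bibitem[E]{E} A. Esterov, {\it Characteristic classes of affine varieties and Pl\"ucker formulas for affine morphisms}, J. Eur. Math. Soc. 20 (2018), 15--59.
\bibitem[EV]{EV} A. Esterov, A. Voorhaar, {\it Basecondary polytopes}, arXiv:2411.02234.
\bibitem[EVY]{EVY} A. Esterov, L. Vladimirov, A. Yuran, {\it Whitney fold and cusp for algebraic surfaces, and singularities of discriminants}, arXiv:2609.17448.
\bibitem[GKZ]{GKZ} I. Gelfand, M. Kapranov, A. Zelevinsky, {\it Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem[K]{K} E. Katz, {\it Tropical invariants from the secondary fan}, arXiv:math/0604290.
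\bibitem[KP]{KP} E. Katz, S. Payne, {\it Realization spaces for tropical fans}, arXiv:0909.4582.
\bibitem[KSZ]{KSZ} M. Kapranov, B. Sturmfels, A. Zelevinsky, {\it Chow polytopes and general resultants}, Duke Math. J. 67 (1992).
\bibitem[Ma]{Ma} Yu. Matiyasevich, {\it Hilbert's Tenth Problem}, MIT Press, 1993.
\bibitem[Mi]{Mi} G. Mikhalkin, {\it Enumerative tropical algebraic geometry in $\R^2$}, J. Amer. Math. Soc. 18 (2005).
\bibitem[Mn]{Mn} N. Mn\"ev, {\it The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988.
\bibitem[MS]{MS} D. Maclagan, B. Sturmfels, {\it Introduction to Tropical Geometry}, AMS, 2015.
\bibitem[MST]{MST} Y. Mansour, B. Schieber, P. Tiwari, {\it A lower bound for integer greatest common divisor computations}, J. ACM 38 (1991).
\bibitem[Mu]{Mu} D. Mumford, {\it Algebraic Geometry I: Complex Projective Varieties}, Springer, 1976.
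\bibitem[V]{V} A. Voorhaar, {\it The Newton polytope of the Morse discriminant of a univariate polynomial}, arXiv preprint, 2021.
\bibitem[Va]{Va} R. Vakil, {\it Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).
\bibitem[Y]{Y} J. J. Yang, {\it Tropical Severi varieties}, arXiv:1108.5839.
\end{thebibliography}
\end{document}
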